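\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Slow Acoustic Modulation as a Fine-Structure Eraser for WSe$_2$ Photon Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent A surface acoustic wave (SAW) can sweep the two fine-structure lines of a WSe$_2$ emitter into spectral overlap, which has been proposed as a route to entangled photon pairs. The splitting $\delta$, however, is over 500 times the acoustic frequency, and established dynamical erasers must run at a rate set by $\delta$. Here we show theoretically that a slow modulation is sufficient, even if it is blind to polarization and never changes the splitting. Filtering the overlapped lines fails, but a birefringent delay recovers the entanglement. For an ideal cascade modulated with amplitude $A$, we prove that the largest concurrence of the full pair flux, over all slow waveforms and all slow polarization-preserving optics, is $\cos^2[\pi/(N+1)]$, where $N=\lceil 2A/\delta\rceil$ and $2A/\delta$ is not an integer. We also find the optimum for a sinusoidal SAW, and an exactly solvable protocol that gives Bell states with yield approaching $(1-1/N)^2$. With optical cavities, concurrence and efficiency can both approach unity for any $2A>\delta$. Experiments have passed this amplitude threshold, although better optical coherence or a faster drive is still needed.
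\end{abstract}

\maketitle

\section{Introduction}

The biexciton-exciton cascade can supply one polarization-entangled photon pair per excitation pulse \cite{Benson}, provided that the photon frequencies do not reveal the decay path. In monolayer WSe$_2$, where the cascade has been observed \cite{He}, they do reveal it. The exciton fine-structure splitting is $\delta\approx0.7$ meV (170 GHz), about 2000 radiative linewidths. Patel \textit{et al.} \cite{Patel} coupled such emitters to a 300 MHz surface acoustic wave (SAW) resonator and swept the two fine-structure lines far enough to overlap. They proposed filtering the overlap region to obtain entangled pairs. They left open whether the SAW shifts the bandgap or modulates the splitting itself, and expected entanglement only in the second case. Acoustic control has since been extended to h-BN and to site-controlled WSe$_2$ emitters \cite{Patel2024,Mohajerani}. We know of no analysis of the two-photon state in this regime.

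A splitting can be tuned to zero with static fields \cite{Trotta} or bypassed by cavity-enhanced two-photon emission \cite{Schumacher}. Methods that instead erase its imprint on the photons are either inefficient or fast. Spectral filtering \cite{Akopian} and spectral phase compensation \cite{Zhou} work only on the overlap of the lines, which is tiny for WSe$_2$. Polarization-dependent frequency shifters \cite{Wang,Fognini,Varo} are ideally lossless, but must wind an optical phase at the rate $\delta$. Nassar \textit{et al.} \cite{Nassar} recently realized this for a splitting of 8.8 $\mu$eV with a phase range of about $4\pi$. WSe$_2$ would need $2\times10^3$ rad per lifetime. The closest earlier work is the sideband eraser of Coish and Gambetta \cite{Coish}, who modulate the emitter levels at the frequency $\delta$ or $\delta/2$. They obtain a concurrence of up to 0.34 for unfiltered pairs, and Bell states with efficiency 0.18 after filtering.

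In this work, we remove the need for any element to operate on the frequency scale of the splitting. A swept emitter converts a frequency difference into a time difference, and a time difference can be undone by passive optics. We determine how much entanglement this recovers, with matching upper and lower bounds, and show that the answer is the same for the two mechanisms of Ref.~\cite{Patel}. Both figures of Ref.~\cite{Coish} are exceeded at modest amplitude, with a drive whose frequency may be an arbitrarily small fraction of $\delta$. Two ingredients are borrowed. The equivalence of delay and frequency shift for a chirped signal is familiar from radar \cite{Klauder}. The overlap of an energy distribution with its shifted copy, and its maximum $\cos[\pi/(N+1)]$ on $N$ levels, were found by Navascu\'es and Popescu \cite{NP} to limit energy-conserving measurements.

\section{Results}

We set $\hbar=1$. The biexciton is prepared at $t=0$, each of the four transitions decays at the rate $\Gamma$, and the dipoles lie along fixed axes $\sigma=H,V$. Let $\nu_{i\sigma}(t)$ be the instantaneous detuning of photon $i=1,2$ from the center of its doublet, and let $\phi_{i\sigma}(t)=\int_0^t\nu_{i\sigma}$. In the Weisskopf-Wigner approximation the emitted state is $(\psi_H|HH\rangle+\psi_V|VV\rangle)/\sqrt2$, with
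\begin{equation}\label{eq:state}
\begin{aligned}
\psi_\sigma&=f(t_1,t_2)\,e^{-i\phi_{1\sigma}(t_1)-i\phi_{2\sigma}(t_2)},\\
f&=\sqrt2\,\Gamma e^{-\Gamma(t_1+t_2)/2}\quad(0<t_1<t_2),
\end{aligned}
\end{equation}
and $f=0$ otherwise. A bandgap modulation $a(t)$ with $|a|\le A$ gives
\begin{equation}\label{eq:common}
\nu_{1H}=\nu_{2V}=a-\tfrac{\delta}{2},\qquad \nu_{1V}=\nu_{2H}=a+\tfrac{\delta}{2}.
\end{equation}
For a SAW, $a=-A\cos\Omega t$, with period $T=2\pi/\Omega$. A general SAW coupling gives each transition its own signed amplitude $A_{i\sigma}$, which we take to be nonzero. Pure modulation of the splitting corresponds to $A_{iH}=-A_{iV}$.

We allow any lossy or lossless optics that do not convert $H$ into $V$. They act on $\psi_\sigma$ as a contraction $L_\sigma$ and may contain filters, dispersers, switches, phase modulators and coincidence gates. The probability $\eta$ of keeping a pair and the concurrence $C$ of the kept polarization state obey
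\begin{equation}\label{eq:etaC}
\eta=\tfrac12\sum_\sigma\|L_\sigma\psi_\sigma\|^2,\qquad
\eta C=|\langle L_V\psi_V|L_H\psi_H\rangle| .
\end{equation}
Let $K$ be the sum of the maximum slew rates of all time-dependent elements. The \emph{slow limit} is defined by $\nu_{i\sigma}\to\lambda\nu_{i\sigma}$ with $\lambda\to\infty$ and $K/\lambda\to0$, while $\Gamma$ and the time scale of the waveform stay fixed. Passive elements may be redesigned for each $\lambda$. Physically, this is $\Omega,K\ll\delta$ at fixed $A/\delta$. The condition $\Gamma\ll\Omega$ will mean a second limit, taken afterwards. The device of Ref.~\cite{Patel} has $\delta/\Omega\approx560$ and $\Gamma/\Omega\approx0.27$.

We first examine the light as emitted. Under Eq.~(\ref{eq:common}) the waveform cancels from $\psi_V^*\psi_H$, so the unfiltered concurrence keeps its unmodulated value $\Gamma/\sqrt{\Gamma^2+\delta^2}$. A bandpass filter on the overlap region does not help. If its width is a fixed fraction of $\delta$, then $\eta C\to0$ in the slow limit for either mechanism (Methods 2). The two polarizations reach a given frequency at different times, and these times identify the decay path.

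The time difference can be removed. Under bandgap modulation, the two lines of a doublet reach the frequency $x$ at instants separated by
\begin{equation}\label{eq:delay}
\tau(x)=\frac1\Omega\left[\arcsin\frac{x+\delta/2}{A}-\arcsin\frac{x-\delta/2}{A}\right].
\end{equation}
The blue line is first on a rising sweep and second on a falling sweep. A switch toggling at the SAW frequency therefore sends the two sweeps to two lossless birefringent dispersers, with differential group delays $\pm\tau(x)$, and a second switch recombines them. For other amplitudes $A_{i\sigma}$ only the delays change. Successive periods add in phase if $\delta/\Omega$ is an integer. Otherwise one phase step per period is applied.

This arrangement is optimal. Let $p_{i\sigma}(x)$ be the distribution of $\nu_{i\sigma}(t)$ over a period, that is, the time-averaged spectrum of that line. In the slow limit with $\Gamma\ll\Omega$,
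\begin{equation}\label{eq:overlap}
\max\,\eta C=B_1B_2,\qquad B_i=\int\!\sqrt{p_{iH}\,p_{iV}}\;dx,
\end{equation}
and the maximum is reached with $\eta=1$ (Methods 1 and 3). The signs of the $A_{i\sigma}$ do not enter. Hence the two mechanisms, which give the same spectra, also give the same recoverable entanglement. If all $|A_{i\sigma}|=A>\delta/2$, the optimum is
\begin{equation}\label{eq:sine}
C_{\sin}=\left[\frac{\ell(\sqrt k)}{\ell(1)}\right]^2,\qquad k=\frac{2A-\delta}{2A+\delta},
\end{equation}
where $\ell(z)=\int_0^z(1-u^4)^{-1/2}du$ and $\ell(1)\approx1.311$ (Methods 4).

Part of the flux can be traded for perfect entanglement. Add filters that equalize the $H$ and $V$ spectra, and discard pairs emitted within a single sweep. For a sinusoidal bandgap modulation, the slow limit then gives $C=1$ at any $\Gamma/\Omega$, with yield
\begin{equation}\label{eq:bell}
\eta_{\sin}=\frac{2\mu^2}{1+e^{\pi\Gamma/\Omega}} .
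\end{equation}
Here $\mu$ is given by Eq.~(\ref{eq:mu}). For $\Gamma\ll\Omega$ it reduces to $(2/\pi)[\arcsin(1-\delta/A)+\arcsin(\delta/2A)]$. By comparison, no passive filter applied to the unmodulated cascade gives Bell states with a yield above $(2/\pi)\arctan(\Gamma/\delta)$.

We next optimize the waveform, which gives our main result. Let $N=\lfloor2A/\delta\rfloor+1$. For every bandgap modulation with $|a|\le A$, periodic or not, and for every $\Gamma$, the slow limit obeys
\begin{equation}\label{eq:main}
\boxed{\;\eta C\le\cos^2\frac{\pi}{N+1}\;}
\end{equation}
(Methods 1). If $2A/\delta$ is not an integer, the bound is approached arbitrarily closely with $\eta=1$, using a rounded staircase waveform and passive lossless optics alone (Methods 4). Thus $2A=\delta$ is a sharp threshold. Nothing can be recovered below it, and just above it the optimum jumps to $1/4$. The optimum is at least $1/2$ for $A>\delta$. At large amplitude $1-C\simeq(\pi\delta/2A)^2$.

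A simpler protocol needs neither dispersers nor limits. Suppose that $\delta/\Omega$ is an integer and that the periodic waveform satisfies
\begin{equation}\label{eq:ladder}
a(t)-a(t-\tau)=\delta\quad\text{for }\tau\le (t\bmod T)<T .
\end{equation}
A sawtooth does so with $\tau=T\delta/2A$. So does a staircase of $N$ equally long levels spaced by $\delta$, with $\tau=T/N$. Delay the blue line of each doublet by $\tau$, and keep the pairs that arrive in the windows of Eq.~(\ref{eq:ladder}) in two different periods. The kept state is exactly a Bell state, with yield
\begin{equation}\label{eq:exact}
\eta_{\rm delay}=\frac{2}{1+e^{\Gamma T}}\,
\frac{\sinh^2[\Gamma(T-\tau)/2]}{\sinh^2(\Gamma T/2)}
\end{equation}
(Methods 5). For the staircase and $\Gamma\ll\Omega$, this tends to $(1-1/N)^2$, which is at least $1/4$ anywhere above threshold.

Table~\ref{tab} evaluates these formulas for WSe$_2$. At the amplitude measured in Ref.~\cite{Patel}, the ideal Bell-pair yield with a sinusoidal drive is 2\%, about 70 times the limit for passive filtering without modulation.

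\begin{table}[t]
\caption{\label{tab}Ideal performance for $\delta=0.7$ meV. The first amplitude is measured in Ref.~\cite{Patel}. The other two combine its quoted strain of 0.03\% with its coupling of 30 meV/\% and with the largest static coupling it cites, 120 meV/\%. Rows marked 300 MHz take $1/\Gamma=2$ ns, for which unmodulated passive filtering gives a Bell yield of at most $3.0\times10^{-4}$. The other rows take $\Gamma\ll\Omega$. All rows but the last two are slow-limit values.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$A$ [meV] & 0.46 & 0.9 & 3.6\\
$N$ & 2 & 3 & 11\\
\hline
$C$ at $\eta=1$, sinusoid & 0.08 & 0.27 & 0.58\\
$C$ at $\eta=1$, best waveform & 0.25 & 0.50 & 0.93\\
Bell yield, sinusoid & 0.04 & 0.16 & 0.43\\
Bell yield, sinusoid, 300 MHz & 0.021 & 0.087 & 0.25\\
Bell yield, staircase & 0.25 & 0.44 & 0.83\\
Bell yield, staircase, 300 MHz & 0.067 & 0.12 & 0.25\\
\end{tabular}
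\end{ruledtabular}
\end{table}

Finally, Eq.~(\ref{eq:main}) can be overcome by changing when the photons are emitted. Let each doublet couple with strength $g$ to a polarization-degenerate optical cavity of linewidth $\kappa$ tuned to its center. Such a cavity was suggested in Ref.~\cite{Coish} for a drive at $\delta/2$, and acoustically timed Purcell emission has been demonstrated \cite{Weiss,Kuznetsov}. We treat the cavities in the bad-cavity approximation, with Purcell factor $F(x)=g^2\kappa/[\Gamma(x^2+\kappa^2/4)]$. For a sinusoidal bandgap modulation with $\Gamma,g^2/\kappa\ll\Omega\ll\kappa^2/A$, the dispersers of Eq.~(\ref{eq:delay}) give
\begin{equation}\label{eq:cavity}
\eta=\left(\frac{\bar F}{1+\bar F}\right)^2,\quad
C=\left(\frac1{\bar F}\int\! F\sqrt{p_+p_-}\,dx\right)^2 .
\end{equation}
Here $p_\pm$ are the averaged spectra of the blue and red lines without the cavity, and $\bar F=\int Fp_\pm\,dx$. For $\kappa\ll2A-\delta$ we find $C\to1$ and $\bar F\to4g^2/(\Gamma\sqrt{4A^2-\delta^2})$ (Methods 6). A slow sinusoid of any amplitude above threshold therefore allows $\eta$ and $C$ to approach unity together.

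\section{Discussion}

These results change what is required of a SAW-driven emitter. The strain does not have to restore the symmetry of the defect. A rigid shift of both lines is enough, so the effect used is the large deformation potential that has already been measured. The open question of mechanism affects only which delays must be programmed. A polarization-resolved stroboscopic measurement would fix them, because reversing the sign of $A_{i\sigma}$ shifts the modulation of that line by half a period. The analysis applies equally to Stark tuning and to III-V quantum dots. For $\delta=20$ $\mu$eV and $A$ near 0.9 meV, the optimum in Eq.~(\ref{eq:main}) is above 0.998.

The price is sensitivity to optical dephasing, since the delay compares light emitted at different times. For the protocol of Eq.~(\ref{eq:ladder}) the cost is known exactly (Methods 5). Quasi-static spectral diffusion that moves both doublets equally has no effect. Markovian dephasing of the two transitions at rates $\gamma_1$ and $\gamma_2$ gives
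\begin{equation}\label{eq:noise}
C=e^{-(\gamma_1+\gamma_2)\tau}.
\end{equation}
Optical coherence is thus needed over the delay $\tau$, which can be much shorter than the lifetime. Suppose that the best WSe$_2$ linewidth quoted in Ref.~\cite{Patel}, about 1 GHz, were entirely Markovian, so that $\gamma_i\approx3$ ns$^{-1}$. A three-level staircase would then give $C\approx10^{-3}$ at 300 MHz and $C\approx0.8$ at 10 GHz, which is still 17 times below the splitting. We therefore do not predict entanglement from the existing samples. They also fall outside the regime of Eq.~(\ref{eq:cavity}), which needs a faster drive.

Several other limits should be stated. This work is theoretical and does not improve the measured coupling. We have not bounded the corrections to the slow-limit formulas at finite $\delta/\Omega$. The model omits relaxation between the exciton levels, unequal decay rates, rotation of the dipole axes and insertion loss. As in other coherent erasers, $\delta$ must be stable to better than the decay rate. The optics must be phase stable, and for $A=0.9$ meV at 300 MHz they must supply delays of 0.4 to 0.7 ns across 1.1 meV. A staircase needs a multiharmonic acoustic drive \cite{Schuelein} or an electrical gate. Lastly, Eq.~(\ref{eq:main}) bounds the coherence between the two decay paths. It does not cover polarization-mixing switches, which could draw on the separate energy-time entanglement of the cascade \cite{Simon}.

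\section{Conclusion}

In summary, a modulation far slower than the fine-structure splitting can restore polarization entanglement once its peak-to-peak amplitude exceeds that splitting. Spectral overlap alone is not enough, and a birefringent delay must also remove the timing information. The best recoverable concurrence is $\cos^2[\pi/(N+1)]$, a fixed delay and a coarse time gate give exact Bell states, and cavity-enhanced emission makes the scheme asymptotically deterministic. For WSe$_2$, the amplitude threshold has been met, and the next steps are gigahertz modulation and improved optical coherence.

\section*{Methods}

\subsection*{1. Upper Bounds}

Let $M=L_V^\dagger L_H$, so that $\|M\|\le1$. Let $U_{\bm s}$ delay the photons by $\bm s=(s_1,s_2)$. Passive elements commute with $U_{\bm s}$. A time-dependent element multiplies the amplitude by a matrix function of $(t_1,t_2)$, and its slew rate bounds both partial derivatives of that function. Shifting one element at a time gives
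\begin{equation}
\|U_{\bm s}^\dagger MU_{\bm s}-M\|\le K(|s_1|+|s_2|).
\end{equation}
Let $G_{\bm y}$ multiply the two-photon spectral amplitude by the square root of a normalized Gaussian centered at $\bm y$, with standard deviation $w$ on each axis. The operator $\bar M=\int G_{\bm y}MG_{\bm y}\,d^2y$ has the frequency kernel of $M$ times $\exp(-|\bm\omega-\bm\omega'|^2/8w^2)$. It is therefore the average of $U_{\bm s}^\dagger MU_{\bm s}$ over Gaussian $s_i$ of standard deviation $1/2w$, and $\|\bar M-M\|\le K/w$. The function $P^w_\sigma(\bm y)=\|G_{\bm y}\psi_\sigma\|^2$ is the joint spectrum smoothed over the width $w$. The Cauchy-Schwarz inequality at each $\bm y$ gives
\begin{equation}\label{eq:finite}
\eta C\le\int\!\sqrt{P^w_HP^w_V}\,d^2y+\frac Kw .
\end{equation}

Now take the slow limit with $w=\lambda\epsilon$. In the variable $\bm x=\bm\omega/\lambda$, the joint spectrum has the characteristic function
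\begin{equation}
\int\! f(\bm t)f(\bm t-\tfrac{\bm s}{\lambda})
\exp\Big[i\lambda\sum_i\int_{t_i-s_i/\lambda}^{t_i}\!\nu_{i\sigma}\Big]d^2t .
\end{equation}
For bounded measurable $\nu_{i\sigma}$, the exponent tends to $i\sum_is_i\nu_{i\sigma}(t_i)$ almost everywhere, and translations of $f$ are continuous in $L^2$. The spectrum therefore converges weakly to $Q_\sigma$, the distribution of $(\nu_{1\sigma}(t_1),\nu_{2\sigma}(t_2))$ under the density $f^2$. The smoothed densities converge pointwise, and hence in $L^1$. For every $\epsilon>0$,
\begin{equation}\label{eq:limsup}
\limsup_{\lambda\to\infty}\eta C\le\int\!\sqrt{Q_H^\epsilon Q_V^\epsilon}\,d^2x .
\end{equation}

For a sinusoidal drive the $Q_\sigma$ have densities, so the smoothing can be removed. As $\Gamma/\Omega\to0$, the pair $(t_1,t_2)$ modulo $T$ becomes uniform in total variation, and $Q_\sigma\to p_{1\sigma}p_{2\sigma}$ in $L^1$. This proves the upper bound in Eq.~(\ref{eq:overlap}).

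For an arbitrary bandgap modulation, let $Q$ be the distribution of $(a(t_1),a(t_2))$ under $f^2$. The right side of Eq.~(\ref{eq:limsup}) is $\mathcal B(Q^\epsilon)$, where
\begin{equation}
\mathcal B(Q)=\int\!\sqrt{Q(\bm x+\bm e)Q(\bm x-\bm e)}\,d^2x,\quad \bm e=(\tfrac\delta2,-\tfrac\delta2).
\end{equation}
Let $\tilde Q$ be $Q$ with its arguments exchanged. The exchange sends $\bm e$ to $-\bm e$, so $\mathcal B(\tilde Q^\epsilon)=\mathcal B(Q^\epsilon)$. The density $f^2$ is that of two independent exponential times put in order. Hence $Q+\tilde Q=2\,p\otimes p$, where $p$ is the distribution of $a(t)$ under $\Gamma e^{-\Gamma t}$. The pointwise Cauchy-Schwarz inequality gives $\mathcal B(Q^\epsilon)+\mathcal B(\tilde Q^\epsilon)\le\mathcal B(Q^\epsilon+\tilde Q^\epsilon)$, that is,
\begin{equation}\label{eq:square}
\mathcal B(Q^\epsilon)\le\left[\int\!\sqrt{p^\epsilon(x)\,p^\epsilon(x+\delta)}\,dx\right]^2 .
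\end{equation}
Since $2A<N\delta$, the weight of $p^\epsilon$ outside $J=[-N\delta/2,N\delta/2]$ vanishes as $\epsilon\to0$. We may thus replace $\sqrt{p^\epsilon}$ by its restriction $u$ to $J$, with vanishing error. Write $u_n(y)=u(y+(n-1)\delta-N\delta/2)$ for $0\le y<\delta$ and $1\le n\le N$. The adjacency matrix of an $N$-site chain has largest eigenvalue $2\cos[\pi/(N+1)]$, so, as in Ref.~\cite{NP},
\begin{equation}
\int_0^\delta\sum_{n=1}^{N-1}u_nu_{n+1}\,dy\le\|u\|^2\cos\frac{\pi}{N+1}.
\end{equation}
With $\|u\|\le1$, this proves Eq.~(\ref{eq:main}).

For the unmodulated benchmark, a Bell state requires $L_H\psi_H$ and $L_V\psi_V$ to agree up to a phase. Passive optics can only attenuate each frequency pair, so $\eta$ is at most the integral of the smaller of the two joint spectra. This is at most the corresponding integral for photon 2 alone. Its spectra are Lorentzians of full width $\Gamma$ separated by $\delta$, for which the integral is $(2/\pi)\arctan(\Gamma/\delta)$.

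\subsection*{2. Spectrum of a Single Sweep}

Call a bounded interval $I$ a sweep of $\nu$ if $\nu$ is smooth with $\nu'\neq0$ in its interior. Let $t(x)$ be the inverse of $\nu$, let $\phi'=\nu$, and put $S(x)=x\,t(x)-\phi(t(x))$, so that $S'=t$. For $h\in L^2(I)$,
\begin{multline}\label{eq:sp}
\sqrt{\frac{\lambda}{2\pi}}\int_I h(t)e^{i\lambda[xt-\phi(t)]}dt\\
=e^{i\lambda S(x)-i\frac\pi4{\rm sgn}\,\nu'}\,h(t(x))\,|t'(x)|^{1/2}+o(1).
\end{multline}
The first term on the right is taken as zero outside $\nu(I)$, and the error is in $L^2(dx)$.

To prove this, first let $h$ be smooth and supported in the interior of $I$. Divide out $e^{i\lambda S}$ on $\nu(I)$. The stationary-phase formula then gives convergence for almost every $x$. The left side and the limit both have norm $\|h\|$, so the convergence holds in $L^2$. Both are isometric in $h$, so the result extends to all $h$ by density. The same argument extends it from product envelopes to all two-photon envelopes on a product of sweeps.

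By Eq.~(\ref{eq:sp}), a filter with amplitude transmission $\mathcal T(\omega/\lambda)$ asymptotically multiplies the envelope by $\mathcal T(\nu(t))$. After bandpass filtering, Eq.~(\ref{eq:etaC}) is therefore, up to $o(1)$, the integral of a fixed $L^1$ function against $\exp\{i\lambda\sum_i[\phi_{iV}(t_i)-\phi_{iH}(t_i)]\}$. For any sinusoidal amplitudes, $\nu_{iV}-\nu_{iH}$ vanishes only at isolated times. Between those times the phase difference can serve as the integration variable, and the Riemann-Lebesgue lemma gives $\eta C\to0$.

\subsection*{3. Construction of the Eraser}

Suppose that time is divided into equal intervals $I_j$, with one or two per period, and that each is a sweep of all four $\nu_{i\sigma}$ with frequency distribution $p_{i\sigma}$. The half periods of a sinusoid have this property. Consider one photon and one sweep. On the band $O=\nu_H(I_j)\cap\nu_V(I_j)$, let the disperser multiply the $V$ component by
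\begin{equation}\label{eq:disp}
\exp\Big[i\lambda(S_H-S_V)-\tfrac{i\pi}4({\rm sgn}\,\nu_H'-{\rm sgn}\,\nu_V')\Big].
\end{equation}
It leaves everything else unchanged, apart from a common delay, which we suppress. Its differential group delay is $t_H(x)-t_V(x)$, which for bandgap modulation is $\pm\tau(x)$ of Eq.~(\ref{eq:delay}).

One period later, Eq.~(\ref{eq:disp}) changes only by the constant $e^{\pm i\lambda\delta T}$. This factor is 1 under the integer condition and is otherwise supplied by the phase step. One disperser per photon and sweep direction is therefore enough. With one sweep per period and the integer condition, no active element is needed.

Apply Eq.~(\ref{eq:sp}) before and after the disperser. Up to $o(1)$, the part of a $V$ packet with frequencies in $O$ becomes a packet with the $H$ carrier $e^{-i\lambda\phi_H}$ and an envelope $h^\sharp$, defined by
\begin{equation}
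h^\sharp(t_H(x))\,|t_H'|^{1/2}=h(t_V(x))\,|t_V'|^{1/2}.
\end{equation}
The remaining part is unchanged and is asymptotically orthogonal to the $H$ packet. Both parts stay within $I_j$, so the sweeps can be recombined without loss. Giving the switches and phase steps a rise time proportional to $\lambda^{-1/2}$ alters the state by $o(1)$ and makes $K/\lambda\to0$.

The norms of the restrictions of $f$ to the cells $I_j\times I_n$ are summable, so the errors can be added over all cells. Let $Q_\sigma^{jn}$ be the contribution of a cell to $Q_\sigma$. Since $f\ge0$, we obtain $\eta\to1$ and
\begin{equation}\label{eq:cells}
C\to\sum_{j\le n}\int\!\sqrt{Q_H^{jn}Q_V^{jn}}\,d^2x .
\end{equation}
Put $q=e^{-\Gamma|I_j|}$. A cell with $j<n$ has probability $W_{jn}=2(1-q)^2q^{j+n}$, and these sum to $2q/(1+q)$. On such a cell $Q_\sigma^{jn}=W_{jn}\,p_{1\sigma}p_{2\sigma}[1+O(\Gamma/\Omega)]$. For $\Gamma\ll\Omega$ we have $q\to1$, so Eq.~(\ref{eq:cells}) tends to $B_1B_2$. This completes the proof of Eq.~(\ref{eq:overlap}).

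\subsection*{4. Sinusoidal and Optimal Waveforms}

For a sinusoid, $p_\pm(x)=\pi^{-1}[A^2-(x\mp\delta/2)^2]^{-1/2}$. Substituting $x=(A-\delta/2)y$ gives
\begin{equation}
B_i=\frac{\sqrt k}{\pi}\int_{-1}^1\frac{dy}{[(1-y^2)(1-k^2y^2)]^{1/4}} .
\end{equation}
By Euler's integral, this is a constant times $\sqrt k\,{}_2F_1(\tfrac14,\tfrac12;\tfrac54;k^2)=\ell(\sqrt k)$. The constant is fixed by $B_i=1$ at $k=1$, which proves Eq.~(\ref{eq:sine}).

For the Bell-state protocol, note that $f$ factorizes on every cell with $j<n$. Let $\rho_\sigma$ be the normalized frequency distribution of one photon in one sweep, weighted by $e^{-\Gamma t}$. Add to the disperser the amplitude transmission $[\min(\rho_H,\rho_V)/\rho_\sigma]^{1/2}$. By Eq.~(\ref{eq:sp}), the $H$ and $V$ outputs then coincide in the limit, and each photon passes with probability $\mu=\int\min(\rho_H,\rho_V)\,dx$. The outputs stay within their sweeps, so a time gate removes the cells with $j=n$. The yield is $2q\mu^2/(1+q)$ with $q=e^{-\pi\Gamma/\Omega}$, which is Eq.~(\ref{eq:bell}).

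To evaluate $\mu$, write $\zeta=\Gamma/\Omega$ and $a=A\sin\theta$ on a rising sweep, with $|\theta|<\pi/2$. The weighted density $\rho(a)$ is proportional to $e^{-\zeta\theta}/\cos\theta$, and its cumulative distribution is
\begin{equation}
R(a)=\frac{e^{\pi\zeta/2}-e^{-\zeta\arcsin(a/A)}}{2\sinh(\pi\zeta/2)} .
\end{equation}
The density first decreases and then increases, and it diverges at both ends. Hence $\rho(a+\delta)-\rho(a)$ changes sign exactly once, at the minimum of $R(a+\delta)-R(a)$. Integrating on either side of that point gives
\begin{multline}\label{eq:mu}
\mu=R(A-\delta)-R(\delta-A)\\
+\min_{-A\le a\le A-\delta}\,[R(a+\delta)-R(a)].
\end{multline}
A falling sweep is the mirror image and has the same $\mu$. For $\zeta\to0$ the minimum lies at $a=-\delta/2$. For $\zeta=0.265$ and the amplitudes of Table~\ref{tab}, $\mu=0.185$, $0.378$ and $0.64$.

To approach Eq.~(\ref{eq:main}), assume $(N-1)\delta<2A$ and set
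\begin{equation}
x_n=\Big(n-\frac{N+1}2\Big)\delta,\qquad
c_n=\sqrt{\frac2{N+1}}\sin\frac{n\pi}{N+1}
\end{equation}
for $1\le n\le N$. Choose a smooth normalized bump $b$ so narrow that its translates to the $x_n$ are disjoint and lie inside $[-A,A]$. On that interval, define
\begin{equation}
p(x)=(1-\epsilon)\sum_nc_n^2\,b(x-x_n)+\frac{\epsilon}{2A}.
\end{equation}
Let $a(t)$ be the periodic waveform given by $\int_{-A}^{a(t)}p=t/T$ for $0\le t<T$, with $\delta/\Omega$ an integer. It has one sweep per period, and
\begin{equation}
B_i\ge(1-\epsilon)\sum_nc_nc_{n+1}=(1-\epsilon)\cos\frac{\pi}{N+1}.
\end{equation}
By Methods 3, passive lossless optics reach $C=B_1B_2$. Letting $\epsilon\to0$ shows that the bound is sharp.

\subsection*{5. Fixed-Delay Protocol and Dephasing}

Let $\phi_\pm(t)=\int_0^t(a\pm\delta/2)$. After the delay, the two amplitudes are $\psi_H(t_1,t_2-\tau)$ and $\psi_V(t_1-\tau,t_2)$. Let $t_1$ and $t_2$ lie in the windows of periods $j$ and $n$. The emission times then lie in the same two periods. For $j>n$ both amplitudes vanish. For $j<n$ both have modulus $\sqrt2\,\Gamma e^{-\Gamma(t_1+t_2-\tau)/2}$, and their phase difference is $D(t_2)-D(t_1)$, where
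\begin{equation}
D(t)=\phi_-(t)-\phi_+(t-\tau).
\end{equation}
Inside a window, $D'=a(t)-a(t-\tau)-\delta=0$. Between windows, $D(t+T)-D(t)=-\delta T$, a multiple of $2\pi$. The two amplitudes are therefore identical, apart from a fixed optical phase set by the delay lines. Their common squared norm is
\begin{equation}
2e^{\Gamma\tau}\big(e^{-\Gamma\tau}-e^{-\Gamma T}\big)^2\sum_{0\le j<n}e^{-(j+n)\Gamma T},
\end{equation}
which sums to Eq.~(\ref{eq:exact}).

Now add polarization-independent frequency noise $\xi_i(t)$ to doublet $i$. The moduli are unchanged, and the phase difference becomes
\begin{equation}
\int_{t_2-\tau}^{t_2}\xi_2\,dt-\int_{t_1-\tau}^{t_1}\xi_1\,dt .
\end{equation}
For quasi-static noise, $C=|\langle e^{i(\xi_2-\xi_1)\tau}\rangle|$, which is 1 if $\xi_1=\xi_2$. For Gaussian white noise, define $\gamma_i$ by $\langle\exp(i\int_0^t\xi_i)\rangle=e^{-\gamma_it}$. The two intervals lie in different periods, so the integrals are independent even if $\xi_1$ and $\xi_2$ are correlated. This gives Eq.~(\ref{eq:noise}).

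\subsection*{6. Cavity-Enhanced Emission}

We assume that each cavity couples only to its own doublet. A transition of amplitude $\alpha$ drives its cavity according to $\dot c=-\kappa c/2-ig\alpha$. In the slow limit we scale $\kappa$ and $g^2$ with $\lambda$, so that $g^2/\kappa^2$ and $\dot\nu/\kappa^2$ vanish and the standard adiabatic elimination applies. It gives $c=-ig\alpha/(\kappa/2-i\nu)$. The transition thus acquires the complex damping $\Sigma(\nu)=g^2/(\kappa/2-i\nu)$ and, up to a constant phase, the output amplitude $r(\nu)=\sqrt\kappa\,g/(\kappa/2-i\nu)$. These satisfy $|r|^2=2\,{\rm Re}\,\Sigma=\Gamma F$.

Write $\Sigma_\pm(t)=\Sigma(a(t)\pm\delta/2)$. When both photons leave through the cavities, the factor $f/\sqrt2$ of path $\sigma$ is replaced by
\begin{multline}
r(\nu_{1\sigma}(t_1))\,r(\nu_{2\sigma}(t_2))
\exp\Big[-\!\int_0^{t_1}\!(\Gamma+\Sigma_++\Sigma_-)\,dt\Big]\\
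\times\exp\Big[-\!\int_{t_1}^{t_2}\!\big(\tfrac\Gamma2+\Sigma(\nu_{2\sigma})\big)dt\Big].
\end{multline}
The distribution of $a$ is even and $\Sigma(-\nu)=\Sigma(\nu)^*$. The period averages are therefore $\langle\Sigma_\pm\rangle=\Gamma\bar F/2\pm i\Lambda$ with $\Lambda$ real. The oscillating parts contribute $O(g^2/\kappa\Omega)$ to the exponents and vanish in the stated limit. The term $\Lambda$ shifts the splitting to $\delta+2\Lambda$, which is absorbed in the integer condition or the phase step. What remains is
\begin{equation}
\frac{\bar F}{1+\bar F}\;\frac{f'(t_1,t_2)}{\sqrt2}\;
\frac{r(\nu_{1\sigma}(t_1))\,r(\nu_{2\sigma}(t_2))}{\Gamma\bar F},
\end{equation}
where $f'$ is $f$ with $\Gamma$ replaced by $\Gamma(1+\bar F)$. The phase of $r$ is the same function of frequency for both polarizations, so it cancels from the overlap. Methods 3 then applies with $p_\pm$ replaced by $Fp_\pm/\bar F$, which gives Eq.~(\ref{eq:cavity}).

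As $\kappa\to0$, $\Gamma F/2\pi g^2$ is a Lorentzian of unit area that concentrates at $x=0$. For $2A>\delta$, the functions $p_+$, $p_-$ and $\sqrt{p_+p_-}$ are integrable and continuous there, with the common value $2/(\pi\sqrt{4A^2-\delta^2})$. This gives $C\to1$ and the stated limit of $\bar F$. To reach any target $C,\eta<1$, choose $\kappa$ small enough, then $\bar F$ large enough, then $\Omega/\Gamma$ large enough, and finally $\lambda$ large enough.

\end{document}
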